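\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\der{\partial}
\newcommand\N{\mathcal N}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}
\newcommand\sC{\mathsf C}
\newcommand\sS{\mathsf S}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title[Global stability of Mach configurations]
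{Global stability of Mach configurations for the steady Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every flat Mach configuration of an ideal polytropic gas is structurally stable in the unbounded plane, provided that the flow behind the reflected shock is not exactly sonic. The configuration may be direct, stationary or inverse, the flow behind the reflected shock may be subsonic or supersonic, and the shock strengths and the exponent $\gamma>1$ are arbitrary. Given a small perturbation of the incoming flow and the position of the triple point, we construct the reflected shock, the Mach stem, the slip line and the flow between them up to infinity. The solution is unique near the flat one without any downstream condition, and it converges at far field to a flat state which may differ from the original one. No transversality of the shock polars is assumed. We show that it always holds, together with a stronger inequality which excludes resonance between a supersonic and a subsonic sector.
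\end{abstract}

\maketitle

\section{Introduction}

Steady planar flow of an ideal polytropic gas with density $\rho$, velocity $\bm u=(u,v)$ and pressure $p$ obeys the \emph{steady Euler system}
\begin{equation}\label{euler}
\operatorname{div}(\rho\bm u)=0,\qquad
\operatorname{div}(\rho\bm u\otimes\bm u+p\mathbb I)=0,\qquad
\operatorname{div}(\rho\bm uB)=0,
\end{equation}
where $\gamma>1$ and
\[
B=\frac{q^2}{2}+\frac{c^2}{\gamma-1},\qquad q=|\bm u|,\qquad c=\sqrt{\gamma p/\rho}.
\]
The system is hyperbolic where the flow is \emph{supersonic} ($q>c$). Where the flow is \emph{subsonic} ($q<c$), it couples an elliptic system with two transport equations.

Three shocks cannot meet at a point unless a further wave issues from that point \cite{CF}. The simplest possibility is the \emph{Mach configuration}, in which an incident shock, a reflected shock, a Mach stem and a contact discontinuity (the slip line) meet at a triple point. Piecewise constant, or \emph{flat}, configurations are found by intersecting two shock polars \cite{BD,CF,He}. Whether the pattern survives in a nonuniform incoming flow is a problem with three free boundaries. Bae \cite{Bae} recorded the conjecture that steady Mach reflection in $\R^2$ is structurally stable, and as a step toward it proved the stability of a subsonic contact discontinuity in an infinite duct. The theory of contact discontinuities in nozzles has since been developed much further (see \cite{BP,CHWX,CDY1,HKWX}), but no shocks are present in those problems.

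The stability theory of Mach configurations was begun by S.~Chen \cite{C1}, who studied direct configurations with two subsonic downstream states in a bounded domain. He later treated the pseudo-steady problem \cite{C2}, a local problem with supersonic flow behind the reflected shock \cite{C3}, and a stationary reflection at a wall with prescribed downstream pressure \cite{C4}. The closest result to ours is the recent theorem of J.~Chen, Deng and You \cite{CDY2}. They prove stability near the triple point, with a boundary condition on a cut-off segment, assuming that the configuration is direct, that both downstream states are subsonic, and that the two polars intersect transversally. In the unbounded plane, Fang, Liu and Yuan \cite{FLY} proved uniqueness of a flat configuration with subsonic downstream states for a \emph{uniform} incoming flow, under an asymptotic condition at infinity. To our knowledge, stability in the unbounded plane has not been proved for any Mach configuration.

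In this paper we prove it for all of them, except when the state behind the reflected shock is exactly sonic (Theorem \ref{thm1}). We understand the conjecture in the setting of \cite{C1,CDY2} with the cut-off removed. The incoming supersonic flow, including its incident shock, is prescribed, the triple point is fixed, and there is no wall. As in \cite{Bae}, the state at far field is allowed to change. Stability is meant in the structural sense, and no time evolution is considered.

The first new ingredient is algebraic. In the unbounded problem no boundary condition is at our disposal, so solvability is decided by the flat configuration alone. If both downstream states are subsonic, we need the polars to be transversal. If the state behind the reflected shock is supersonic, Mach waves bounce infinitely often between that shock and the slip line, and reflection from the subsonic side can amplify them. We then need the gain in one round trip to be less than one at every frequency. Theorem \ref{thm2} states that both conditions follow from the Rankine--Hugoniot relations.

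The second ingredient is a linear theory which treats elliptic and hyperbolic sectors together and tolerates the entropy layer. The entropy generated by the curved shocks does not decay along streamlines, so that at far field it varies in a layer around the slip line which is thin compared with the distance to the triple point (compare \cite{CCF}). We use the Euler--Lagrange transformation and the system for flow direction and pressure from \cite{C1}, followed by a logarithmic variable as in Kondrat'ev's theory \cite{Ko} (see \cite{Fa} for weighted Sobolev estimates for transonic shocks on wedges). In these variables the entropy is a translate of one function of one variable. On an elliptic side it is then a small perturbation. On a hyperbolic side it produces a singular term, which we absorb by a weight in the spirit of Alinhac's ghost weight \cite{Al}.

In Section \ref{sec2} we describe flat configurations, state the main theorems, and reformulate the problem in a fixed strip. In Section \ref{sec3} we solve the reformulated problem. In Section \ref{sec4} we prove the inequalities for shock polars and complete the proofs of the main theorems.

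\section{Problems and main theorems}\label{sec2}

\subsection{Flat configurations and asymptotic states}

We write $U=(u,v,p,\rho)$, $w=v/u$, $S=p/\rho^\gamma$ and $r=|(x,y)|$. A bounded piecewise $C^1$ solution of \eqref{euler} is a weak solution exactly when the Rankine--Hugoniot conditions hold on its discontinuity curves. On a \emph{contact discontinuity} with normal $\bm n$ they read
\begin{equation}\label{cd}
\bm u\cdot\bm n=0\ \text{ on both sides},\qquad [p]=0 .
\end{equation}
Across a \emph{shock} the tangential velocity $\tau$ is continuous. Mark the upstream state by a subscript $j$, leave the downstream state unmarked, and let $a,b>0$ be the upstream and downstream normal velocities. With $\mu=\frac{\gamma-1}{\gamma+1}\in(0,1)$, the remaining jump conditions and the entropy condition are (see \cite{CF})
\begin{equation}\label{RH}
ab=\mu a^2+(1-\mu)c_j^2,\quad \rho b=\rho_ja,\quad p-p_j=\rho_ja(a-b),\quad s:=\frac{a^2}{c_j^2}>1 .
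\end{equation}
They imply
\begin{equation}\label{RH2}
c^2-b^2=ab\,\frac{s-1}{s}>0,\qquad c_j^2<ab<\min(a^2,c^2).
\end{equation}

\begin{definition}
A \emph{three-shock configuration} consists of four rays $\bar\Gamma_D$, $\bar\Gamma^+$, $\bar\Gamma^I$, $\bar\Gamma^-$ from the origin $O$, in counterclockwise order, and constant states $\bar U^+$, $\bar U_1$, $\bar U_0$, $\bar U^-$ in the sectors which follow these rays, such that:
\begin{itemize}
\item[(i)] $\bar\Gamma^I$ is a shock from $\bar U_0$ to $\bar U_1$, $\bar\Gamma^+$ is a shock from $\bar U_1$ to $\bar U^+$, and $\bar\Gamma^-$ is a shock from $\bar U_0$ to $\bar U^-$;
\item[(ii)] $\bar\Gamma_D$ is the positive $x$-axis, and $\bar U^\pm=(\bar q^\pm,0,\bar p,\bar\rho^\pm)$ with $\bar q^\pm>0$.
\end{itemize}
Let $\tau^I,\tau^\pm$ be the tangential velocities on the shocks, counted positive away from $O$. The configuration is a \emph{Mach configuration} if
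\[
\tau^I<0\le\tau^+,
\]
that is, if the incident shock $\bar\Gamma^I$ runs into the triple point and the reflected shock $\bar\Gamma^+$ does not. It is \emph{direct}, \emph{stationary} or \emph{inverse} according as $\tau^->0$, $\tau^-=0$ or $\tau^-<0$ on the Mach stem $\bar\Gamma^-$.
\end{definition}

Set $\bar U^+_{in}=\bar U_1$ and $\bar U^-_{in}=\bar U_0$. To treat both sides of the slip line at once, \emph{we describe everything on the side of the Mach stem after the reflection $(y,v)\mapsto(-y,-v)$}. We omit the superscript $\pm$ in statements which hold on each side. Each of $\bar\Gamma^\pm$ then has direction $(\cos\bar\alpha,\sin\bar\alpha)$ with $\bar\alpha\in(0,\pi)$, and the states on the two sides of a slip line are related by
\begin{equation}\label{trans}
w^++w^-=0,\qquad p^+=p^- .
\end{equation}

For $(\alpha,U_{in})$ near $(\bar\alpha,\bar U_{in})$, \eqref{RH} gives the state behind a shock of inclination $\alpha$ as a smooth function of $\alpha$ and the upstream state $U_{in}$. When $\alpha$ varies, we have $\der_\alpha a=\tau$, $\der_\alpha\tau=-a$ and $\der_\alpha b=(2\mu-b/a)\tau$. The downstream flow angle is $\theta=\alpha-\operatorname{arccot}(\tau/b)$. Hence
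\begin{equation}\label{d}
\begin{split}
d_1&:=\der_\alpha\theta=(1-\mu)\frac{\tau^2(s+1)-ab(s-1)}{sq^2}
=(1-\mu)\frac{s(q^2-c^2)+\tau^2}{sq^2},\\
d_2&:=\der_\alpha p=2(1-\mu)\rho_ja\tau .
\end{split}
\end{equation}
Let $\bm d^\pm=(d_1^\pm,d_2^\pm)$ be the values on $\bar\Gamma^\pm$. These vectors are tangent to the polars in the $(w,p)$-plane. They do not vanish, and $d_1^+,d_2^+>0$ if $\bar U^+$ is supersonic and $\tau^+>0$. Let $\kappa^\pm$ be the value of
\[
\kappa=\frac{\sqrt{|q^2-c^2|}}{\rho cq^2}
\]
at $\bar U^\pm$, and put
\[
\cD=d_1^+d_2^-+d_1^-d_2^+,\qquad \cD'=d_1^+d_1^-+(\kappa^+)^2d_2^+d_2^- .
\]
The condition $\cD\ne0$ says that the two polars are transversal.

\begin{definition}
A three-shock configuration is \emph{nondegenerate} if $\bar U^-$ is subsonic and one of the following holds:
\begin{itemize}
\item[(N1)] $\bar U^+$ is subsonic and $\cD\neq0$;
\item[(N2)] $\bar U^+$ is supersonic, $\tau^+>0$ and $\cD\cD'>0$.
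\end{itemize}
\end{definition}

\begin{lemma}\label{lem-flat}
If $\cD\ne0$, then for constant states $U^\pm_{in}$ near $\bar U^\pm_{in}$ there is a unique pair $(\alpha^+,\alpha^-)$ near $(\bar\alpha^+,\bar\alpha^-)$ whose downstream states satisfy \eqref{trans}.
\end{lemma}

\begin{proof}
The Jacobian of $(w^++w^-,\,p^+-p^-)$ with respect to $(\alpha^+,\alpha^-)$ is $-\cD$, so the implicit function theorem applies.
\end{proof}

\subsection{Problems and main theorems}

Fix $\beta_0\in(0,1]$, and fix thin closed sectors $\Sigma^\pm$ with vertex $O$ and axes $\bar\Gamma^\pm$. An \emph{incoming flow} consists of two supersonic $C^2$ solutions of \eqref{euler}, separated by a possibly curved incident shock which ends at $O$. The solution behind this shock is defined on a set containing $\Sigma^+$, where we call it $U^+_{in}$. The solution ahead of it is defined on a set containing $\Sigma^-$, where we call it $U^-_{in}$. We assume that
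\begin{equation}\label{in}
|U^\pm_{in}-\bar U^\pm_{in}|+(1+r)^{1+\beta_0}|DU^\pm_{in}|+(1+r)^{2+\beta_0}|D^2U^\pm_{in}|\le\sigma\quad\text{in }\Sigma^\pm .
\end{equation}
No estimate is required outside $\Sigma^\pm$. By \eqref{in}, $U_{in}^\pm$ has a limit $U^\pm_{in}(\infty)$ as $r\to\infty$ in $\Sigma^\pm$, which need not be $\bar U_{in}^\pm$. When $\cD\neq0$ and $\sigma$ is small, we denote by $U_O^\pm$ and $U_\infty^\pm$ the downstream states which Lemma \ref{lem-flat} assigns to $U_{in}^\pm(O)$ and to $U_{in}^\pm(\infty)$.

\begin{problem}\label{prob1}
Find $C^1$ curves $\Gamma^\pm\subset\Sigma^\pm$ and $\Gamma_D$ going from $O$ to infinity, and flows $U^\pm\in C^0(\overline{\Omega^\pm})\cap C^1(\Omega^\pm)$ in the regions $\Omega^\pm$ between $\Gamma_D$ and $\Gamma^\pm$, such that:
\begin{itemize}
\item[(i)] $U^\pm$ solves \eqref{euler} in $\Omega^\pm$;
\item[(ii)] $\Gamma^\pm$ is a shock from $U^\pm_{in}$ to $U^\pm$;
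\item[(iii)] \eqref{cd} holds on $\Gamma_D$.
\end{itemize}
\end{problem}

Together with the incoming flow, a solution of Problem \ref{prob1} is a weak entropy solution of \eqref{euler} with three shocks and a slip line. Let $\bm e$ be the unit tangent of a curve, pointing away from $O$, and let $\bar{\bm e}$ be that of the corresponding ray. We measure the distance of a solution from the flat configuration by the scale invariant quantity
\[
\mathfrak N=\sum_\pm\sup_{\Omega^\pm}\Big(|U^\pm-\bar U^\pm|+r|D(w^\pm,p^\pm)|\Big)+\sum_{\Gamma=\Gamma^+,\Gamma^-,\Gamma_D}\sup_\Gamma|\bm e-\bar{\bm e}| .
\]

\begin{theorem}\label{thm1}
Let $\gamma>1$, and fix any Mach configuration in which $\bar U^+$ is not sonic. There are positive constants $\sigma_0,\eps_0,\beta,C_0$, depending only on the configuration, $\gamma$, $\Sigma^\pm$ and $\beta_0$, such that for every incoming flow satisfying \eqref{in} with $\sigma\le\sigma_0$, Problem \ref{prob1} has exactly one solution with $\mathfrak N\le\eps_0$. It has the following properties.
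\begin{itemize}
\item[(i)] $\mathfrak N\le C_0\sigma$, the three curves are $C^2$ away from $O$, and
\[
r|D(w^\pm,p^\pm)|\le C_0\sigma\min(r^\beta,r^{-\beta}).
\]
\item[(ii)] $|U^\pm-U_O^\pm|\le C_0\sigma r^\beta$ in $\Omega^\pm$.
\item[(iii)] In $\Omega^\pm$,
\[
|(w^\pm,p^\pm)-(w_\infty^\pm,p^\pm_\infty)|\le C_0\sigma r^{-\beta},\qquad
|U^\pm-U^\pm_\infty|\le C_0\sigma\dist(\cdot,\Gamma_D)^{-\beta}.
\]
\item[(iv)] The tangents of the three curves differ from those of the flat pattern with states $U_O^\pm$ by at most $C_0\sigma r^\beta$, and from those of the flat pattern with states $U^\pm_\infty$ by at most $C_0\sigma r^{-\beta}$.
\end{itemize}
The same conclusions hold for every nondegenerate three-shock configuration.
\end{theorem}

\begin{theorem}\label{thm2}
For every $\gamma>1$, every Mach configuration in which $\bar U^+$ is not sonic is nondegenerate.
\end{theorem}

\begin{remark}
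(a) Every Mach line and streamline of $\bar U^\pm_{in}$ meets the thin sector $\Sigma^\pm$ in a bounded set. For disturbances carried along these lines from a bounded part of an inlet, \eqref{in} is just smallness in $C^2$. For an explicit example in the whole plane with $U_{in}^-(\infty)\ne\bar U_0$, replace $\bar U_0$ by a parallel shear flow which agrees with $\bar U_0$ on all streamlines that meet $\bar\Gamma^I$.

(b) The triple point has to be prescribed, because a flat configuration can be translated along its incident shock.

(c) The proof does not use that $U_{in}^\pm$ solve \eqref{euler}. So if $U_{in}^\pm$ are any $C^2$ flows near $O$ with $U^\pm_{in}(O)=\bar U^\pm_{in}$, a dilation and a cut-off give \eqref{in}, and we obtain a Mach reflection near $O$.

(d) We make no assertion when $\bar U^+$ is sonic, in which case the perturbed equations can change type inside $\Omega^+$. Configurations with $\tau^+<0$ are covered only if they are nondegenerate.
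\end{remark}

We now fix the free boundaries, working on one side at a time. Let $X=x$, and let $Z$ be the stream function, given by $dZ=\rho u\,dy-\rho v\,dx$ and $Z=0$ on $\Gamma_D$. Then $\bm u\cdot\nabla=u\der_X$ and $\der_y=\rho u\der_Z$. Near $\bar U$, a state is a smooth function of $W=(w,p)$ and $E=(S,B)$. For $C^1$ flows with $u>0$, the system \eqref{euler} is equivalent to the transport of $E$, conservation of mass and conservation of $y$-momentum, that is, to
\begin{equation}\label{lag}
\der_XE=0,\qquad \der_Zw-\der_X\frac1{\rho u}=0,\qquad \der_Zp+\der_Xv=0 .
\end{equation}
The last two equations have the form $\der_ZW+A(W,E)\der_XW=0$. At $\bar U$,
\begin{equation}\label{Abar}
A=\bar q\begin{pmatrix}0&\sgn(\bar q-\bar c)\,\kappa^2\\1&0\end{pmatrix}.
\end{equation}
With $\lambda=\bar q\kappa$, its eigenvalues are $\pm i\lambda$ if $\bar U$ is subsonic and $\pm\lambda$ if $\bar U$ is supersonic.

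We parametrize the shock by $Z$, as $(x_s(Z),y_s(Z))$. Its derivative with respect to $Z$ is
\[
\bm k=(k_1,k_2)=\frac{(\cos\alpha,\sin\alpha)}{\rho b}.
\]
Put $J=(E,\bm k)$. The shock conditions can be written as $(W,J)=\Psi(\alpha,U_{in})$, where $\Psi$ is smooth and $\der_\alpha\Psi(\bar\alpha,\bar U_{in})=(\bm d,\bm d_J)$ for some vector $\bm d_J$. We regard $\alpha$ and $J$ as functions of $\log Z$. Finally we set
\begin{equation}\label{teta}
e^t=X-x_s(Z)+Z,\qquad \eta=Ze^{-t}.
\end{equation}
This maps $\{Z>0,\ X>x_s(Z)\}$ onto the strip $\N=\R\times(0,1)$. The slip line becomes $\eta=0$, where $e^t=x$ on both sides. The shock becomes $\eta=1$, where $e^t=Z$. Since $e^t\der_X=\der_t-\eta\der_\eta$ and $e^t\der_Z=\der_\eta+(1-k_1)e^t\der_X$, the equation for $W$ becomes $\der_\eta W+\cA\der_tW=0$ with
\[
\cA(\eta,W,J)=(\mathbb I-\eta N)^{-1}N,\qquad N=(1-k_1)\mathbb I+A(W,E).
\]
For a nondegenerate configuration, $\cA$ is smooth for $\eta\in[0,1]$ and $(W,J)$ near $(\bar W,\bar J)$. Indeed, on a subsonic side $N$ has no real eigenvalue. On a supersonic side the eigenvalues of $\mathbb I-\eta N$ at $(\bar W,\bar J)$ are $1-\eta+\eta(\bar k_1\mp\lambda)$. They are positive, because $\tau>0$ and $b<c$ give
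\[
\lambda=\frac{\sqrt{q^2-c^2}}{\rho qc}<\frac{\tau}{\rho qb}=\bar k_1 .
\]

\begin{problem}\label{prob2}
Find $\Xi=(W^\pm,J^\pm,\alpha^\pm)$, with $W^\pm\in C^0(\overline\N)\cap C^1(\N)$ and $J^\pm,\alpha^\pm\in C^0(\R)$, such that \eqref{trans} holds on $\eta=0$, and on each side
\begin{align}
&\der_\eta W+\cA\big(\eta,W(t,\eta),J(t+\log\eta)\big)\der_tW=0\quad\text{in }\N,\label{P2a}\\
&(W(t,1),J(t))=\Psi\big(\alpha(t),U_{in}(\bm x(t))\big),\qquad \bm x(t):=\int_{-\infty}^te^{t'}\bm k(t')\,dt' .\label{P2b}
\end{align}
\end{problem}

The flat configuration corresponds to a constant $\bar\Xi$. For functions of $t\in\R$ and $\beta>0$, we define
\[
\|f\|_{H^\ell_\nu}=\|(\cosh t)^\nu f\|_{H^\ell(\R)},\qquad
\|f\|_{\cX}=\|f\|_{L^\infty}+\|f'\|_{H^1_\beta},
\]
where $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2$. We write $L^2_\nu=H^0_\nu$. By the Sobolev inequality,
\begin{equation}\label{decay}
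|f'(t)|\le C\|f\|_{\cX}(\cosh t)^{-\beta}.
\end{equation}
We use the two norms
\begin{align*}
\|\Xi\|_0&=\sum_\pm\Big(\|(W,\der_tW)\|_{L^\infty(\N)}+\|(J,\alpha)\|_{L^\infty(\R)}\Big),\\
\|\Xi\|_*&=\sum_\pm\Big(\sup_{0\le\eta\le1}\|W(\cdot,\eta)\|_{\cX}+\|\der_\eta W\|_{L^\infty(\N)}+\|(J,\alpha)\|_{\cX}\Big).
\end{align*}

\begin{lemma}\label{lem-equiv}
Let the configuration be nondegenerate, and let $\sigma$ be small.
\begin{itemize}
\item[(a)] A solution of Problem \ref{prob1} with small $\mathfrak N$ yields a solution $\Xi$ of Problem \ref{prob2} with $\|\Xi-\bar\Xi\|_0\le C\mathfrak N$, and it is determined by $\Xi$.
\item[(b)] A solution of Problem \ref{prob2} with small $\|\Xi-\bar\Xi\|_*$ comes from a solution of Problem \ref{prob1}, and
\begin{equation}\label{comp}
C^{-1}e^t\le r\le Ce^t,\qquad \dist(\cdot,\Gamma_D)\le C\eta e^t,\qquad r|D(w,p)|\le C|\der_tW| .
\end{equation}
\end{itemize}
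\end{lemma}

\begin{proof}
Suppose that the differential of a $C^1$ map of the closed quadrant is uniformly close to a fixed invertible matrix. Then the map is bi-Lipschitz onto the curved sector bounded by the images of the two edges. This follows by extending its difference from the linear map to $\R^2$ with a small Lipschitz constant.

(a) Let $\bm r_D$ and $\bm r$ be the arc length parametrizations of $\Gamma_D$ and of the shock. The observation above applies to $(s_1,s_2)\mapsto\bm r_D(s_1)+\bm r(s_2)$, which therefore parametrizes $\overline\Omega$. It also applies to the composition of this map with $(x,y)\mapsto(X,Z)$. So $(X,Z)$ is bi-Lipschitz from $\overline\Omega$ onto $\{Z\ge0,\ X\ge x_s(Z)\}$, and $r$ is comparable to $e^t$. The computations above then give a solution of Problem \ref{prob2}, with $|\der_tW|\le Cr|D(w,p)|$. The variable $y$ is recovered from
\begin{equation}\label{dy}
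dy=w\,dX+\frac{dZ}{\rho u},\qquad y(0,0)=0 .
\end{equation}

(b) Put $(x_s,y_s)(Z)=\bm x(\log Z)$, and define $U(X,Z)$ from $W$, $E$ and \eqref{teta}. Then $U$ is $C^1$ in the interior and solves \eqref{lag}. By \eqref{decay}, $W$ and $J$ have limits as $t\to\pm\infty$. Those of $W$ do not depend on $\eta$, since $|\der_\eta W|\le C|\der_tW|$. So $U$ is continuous up to the boundary, including the vertex.

By \eqref{lag} the form in \eqref{dy} is closed, and it defines $y(X,Z)$. On the shock $\rho(uk_2-vk_1)=1$ by the definition of $\bm k$. Hence $\frac{d}{dZ}y(x_s(Z),Z)=k_2$, that is, $y(x_s(Z),Z)=y_s(Z)$. The map $(X-x_s(Z),Z)\mapsto(X,y)$ has differential close to the matrix with columns $(1,0)$ and $\bar{\bm k}$. It is therefore bi-Lipschitz from the quadrant onto the region between the shock and the curve $\Gamma_D=\{y=y(x,0)\}$, whose slope is $w(\log x,0)$. This gives \eqref{comp} and Problem \ref{prob1}(i), (ii). By \eqref{trans}, both sides produce the same curve $\Gamma_D$ once the reflection is undone, and \eqref{cd} holds on it.
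\end{proof}

\begin{theorem}\label{thm3}
Fix a nondegenerate three-shock configuration. There are positive constants $\beta,\sigma_1,\eps_*,K$ such that, if \eqref{in} holds with $\sigma\le\sigma_1$, then Problem \ref{prob2} has a solution with $\|\Xi-\bar\Xi\|_*\le K\sigma$. It is the only solution with $\|\Xi-\bar\Xi\|_0\le\eps_*$.
\end{theorem}

Theorem \ref{thm3} is proved next. Theorems \ref{thm2} and \ref{thm1} follow in Section \ref{sec4}.

\section{Proof of Theorem \ref{thm3}}\label{sec3}

\subsection{Linearized boundary value problem}

On each side choose $\phi$ so that $(\sin\phi,\cos\phi)$ is parallel to $(d_1,\kappa d_2)$. For $V=(V_1,V_2)$ put
\[
\cL V=V_1\cos\phi-\kappa V_2\sin\phi .
\]
The kernel of $\cL$ is spanned by $\bm d$. We consider the problem
\begin{align}
&\der_\eta V^\pm+\cA^\pm\der_tV^\pm+\cB^\pm V^\pm=F^\pm&&\text{in }\N,\label{L1}\\
&\cL^\pm V^\pm=g^\pm&&\text{on }\eta=1,\label{L2}\\
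&V_1^++V_1^-=0,\quad V_2^+=V_2^-&&\text{on }\eta=0,\label{L3}
\end{align}
where $\cA,\cB$ are now given real matrix functions of $(t,\eta)$.

Let $\bar\cA(\eta)=\cA(\eta,\bar W,\bar J)$ and $\|f\|_{\cM}=\|f\|_{L^\infty(\R)}+\|f'\|_{L^2(\R)}$. Multiplication by $f$ has norm at most $C\|f\|_\cM$ on $H^1$. By duality and interpolation the same holds on $H^m$ for $|m|\le1$. We call $(\cA,\cB)$ \emph{$\eps$-admissible} if
\begin{gather}
\sup_{0<\eta\le1}\big(\|\cA-\bar\cA\|_\cM+\|\der_t\cA\|_\cM+\|\cB\|_\cM\big)\le\eps,\label{adm1}\\
|\der_\eta(\cA-\bar\cA)|\le\eps(1+\mathfrak m),\qquad \mathfrak m(t,\eta):=\eta^{-1}h(t+\log\eta),\label{adm2}
\end{gather}
for some continuous $h$ with $0\le h\le1$ and $\int_\R h\le1$. The function $\mathfrak m$ represents the entropy layer. Note that $\sup_t\mathfrak m$ is not integrable in $\eta$ unless $h=0$.

For $\ell\in\{0,1\}$ we set, on a subsonic side,
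\[
\cE^\ell_\nu=C([0,1];H^\ell_\nu)\cap L^2(0,1;H_\nu^{\ell+1/2}),\qquad \cF_\nu^\ell=L^2(0,1;H_\nu^{\ell-1/2}),
\]
and on a supersonic side,
\[
\cE^\ell_\nu=C([0,1];H^\ell_\nu),\qquad \cF^\ell_\nu=L^2(0,1;H^\ell_\nu).
\]
We omit $\nu$ when it is zero, and write $V(\eta)$ for $V(\cdot,\eta)$.

\begin{proposition}\label{prop}
Fix a nondegenerate configuration. There are $\eps_1>0$, $\beta_1\in(0,\frac14]$ and $C$ with the following property. If $(\cA^\pm,\cB^\pm)$ are $\eps_1$-admissible, $|\nu|\le\beta_1$ and $\ell\in\{0,1\}$, then for $F^\pm\in\cF^\ell_\nu$ and $g^\pm\in H^\ell_\nu$ the problem \eqref{L1}--\eqref{L3} has a unique solution $V^\pm\in\cE^\ell_\nu$, and
\[
\sum_\pm\|V^\pm\|_{\cE_\nu^\ell}\le C\sum_\pm\big(\|F^\pm\|_{\cF_\nu^\ell}+\|g^\pm\|_{H_\nu^\ell}\big).
\]
\end{proposition}

We first examine each side separately. A hat denotes the Fourier transform in $t$, with dual variable $\xi$. On a subsonic side, write $\bar k_1+i\lambda=\varrho e^{i\omega}$ with $\omega\in(0,\pi)$, and set
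\[
T=\tanh(\omega\xi),\qquad \sC=\cos\phi+iT\sin\phi,\qquad \sS=\sin\phi-iT\cos\phi .
\]

\begin{lemma}\label{lem-ell}
Let $\bar U$ be subsonic, $\cA=\bar\cA$ and $\cB=0$. There is a bounded linear map $(F,g)\mapsto\psi$ from $\cF^\ell\times H^\ell$ to $H^\ell$ such that $V^0\in H^\ell$ is the value at $\eta=0$ of a solution $V\in\cE^\ell$ of \eqref{L1}, \eqref{L2} if and only if
\begin{equation}\label{rel}
\sC\,\hat V^0_1-\kappa\,\sS\,\hat V^0_2=\hat\psi .
\end{equation}
This solution is unique, and $\|V\|_{\cE^\ell}\le C(\|V^0\|_{H^\ell}+\|F\|_{\cF^\ell}+\|g\|_{H^\ell})$.
\end{lemma}

\begin{proof}
Put $z_1=\kappa V_2-iV_1$ and $z_2=\kappa V_2+iV_1$, and let $f_1,f_2$ be the same combinations of the components of $F$. With $n_{1}=1-\bar k_1+i\lambda$ and $n_2=1-\bar k_1-i\lambda$, \eqref{Abar} turns the problem into
\[
\der_\eta\hat z_j+\frac{i\xi n_j}{1-\eta n_j}\hat z_j=\hat f_j,\qquad
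e^{-i\phi}\hat z_2(1)-e^{i\phi}\hat z_1(1)=2i\hat g .
\]
The real part of the coefficient of $\hat z_j$ is $(-1)^j\lambda\xi|1-\eta n_j|^{-2}$.

Let $\xi\ge0$. Then $\hat z_2$ is damped at a rate comparable to $\xi$ as $\eta$ increases, and $\hat z_1$ is damped as $\eta$ decreases. Given $\hat z_2(0)$, we solve for $\hat z_2$, find $\hat z_1(1)$ from the boundary condition, and solve for $\hat z_1$ backward. Duhamel's formula and Young's inequality give
\begin{equation}\label{ode}
\sup_\eta|\hat z|^2+(1+|\xi|)\int_0^1|\hat z|^2d\eta\le C\Big(|\hat z_2(0)|^2+|\hat g|^2+\frac1{1+|\xi|}\int_0^1|\hat F|^2d\eta\Big).
\end{equation}
For $F=0$ we have $\hat z_j(1)=(1-n_j)^{i\xi}\hat z_j(0)$, where $(1-n_1)^{i\xi}=\varrho^{i\xi}e^{\omega\xi}$ and $(1-n_2)^{i\xi}=\varrho^{i\xi}e^{-\omega\xi}$. So, with $\zeta=\phi-i\omega\xi$, the possible values at $\eta=0$ are exactly those with
\[
\hat z_1(0)=e^{-2i\zeta}\hat z_2(0)+\hat\psi_0,
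\]
where $\hat\psi_0$ is the value of $\hat z_1(0)$ obtained for $\hat z_2(0)=0$. Since $\sC=\cos\zeta/\cosh\omega\xi$ and $\sS=\sin\zeta/\cosh\omega\xi$, we have
\[
\sC\hat V_1-\kappa\sS\hat V_2=\frac{e^{-i\zeta}\hat z_2-e^{i\zeta}\hat z_1}{2i\cosh\omega\xi}.
\]
Thus the condition is \eqref{rel}, with $|\hat\psi|\le|\hat\psi_0|$. For $\xi<0$ we exchange the roles of $z_1$ and $z_2$. The bounds follow by integrating \eqref{ode} against $(1+\xi^2)^\ell$, and continuity in $\eta$ follows by dominated convergence.
\end{proof}

On a supersonic side we use instead the variables
\begin{equation}\label{riem}
z=(z_1,z_2)=\bar QV:=(\kappa V_2+V_1,\ \kappa V_2-V_1).
\end{equation}

\begin{lemma}\label{lem-hyp}
Let $\bar U$ be supersonic with $\tau>0$, and let $(\cA,\cB)$ be $\eps$-admissible with $\eps$ small. For $V^0\in H^\ell$ and $F\in\cF^\ell$, equation \eqref{L1} has a unique solution $V\in\cE^\ell$ with $V(0)=V^0$, and $\|V\|_{\cE^\ell}\le C(\|V^0\|_{H^\ell}+\|F\|_{\cF^\ell})$. For $F=0$, write $z(1)=\cP z(0)$ with $\cP=(\cP_{ij})_{i,j=1}^2$. Then $\cP_{22}$ is invertible on $H^\ell$, and in the operator norm of $H^\ell$
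\begin{equation}\label{blocks}
\|\cP_{11}\|,\ \|\cP_{22}^{-1}\|\le1+C\eps,\qquad \|\cP_{12}\|+\|\cP_{21}\|\le C\sqrt\eps .
\end{equation}
\end{lemma}

\begin{proof}
\emph{(Step 1)} The constant matrix $\bar Q$ diagonalizes $\bar\cA(\eta)$. The eigenvalues are $n/(1-\eta n)$ with $n=1-\bar k_1\pm\lambda$, and they are real and distinct. So there is a matrix $Q$, depending smoothly on $(\eta,\cA-\bar\cA)$ and equal to $\bar Q$ when $\cA=\bar\cA$, such that $\Lambda=Q\cA Q^{-1}$ is real and diagonal. The function $Y=QV$ satisfies
\begin{equation}\label{diag}
\der_\eta Y+\Lambda\der_tY=\mathcal CY+QF,\qquad \mathcal C=(\der_\eta Q+\Lambda\der_tQ-Q\cB)Q^{-1}.
\end{equation}
By \eqref{adm1} and \eqref{adm2},
\[
|Q-\bar Q|+|\der_t\Lambda|\le C\eps,\qquad|\mathcal C|\le C\eps(1+\mathfrak m).
\]
Away from $\eta=0$ the matrix $\cA$ is Lipschitz, and $\cB$ is a bounded multiplier on $H^\ell$. So the classical theory of strictly hyperbolic systems gives a unique solution in $C((0,1];H^\ell)$ for data at any $\eta_0\in(0,1]$, and justifies the energy identities.

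Let $\Phi(t,\eta)=\int_{-\infty}^{t+\log\eta}h$. Then $0\le\Phi\le1$, $|\der_t\Phi|\le1$ and $\der_\eta\Phi=\mathfrak m$. From \eqref{diag},
\[
\frac d{d\eta}\int e^{-\Phi}|Y|^2dt+(1-C\eps)\int e^{-\Phi}\mathfrak m|Y|^2dt\le C\int\big(|Y|^2+|F|^2\big)dt .
\]
The same inequality holds with $-\frac{d}{d\eta}$ and the weight $e^{\Phi}$. Gronwall's inequality gives, with $C$ independent of $\eta_0$,
\begin{equation}\label{energy}
\sup_{0<\eta\le1}\|V(\eta)\|_{H^\ell}^2+\sum_{i=0}^\ell\iint_\N\mathfrak m|\der_t^iV|^2\le C\big(\|V(\eta_0)\|_{H^\ell}^2+\|F\|^2_{\cF^\ell}\big)
\end{equation}
for $\ell=0$. The case $\ell=1$ follows because $\der_tV$ solves \eqref{L1} with right side $\der_tF+F_1$, where
\begin{equation}\label{F1}
F_1=-(\der_t\cA)\der_tV-(\der_t\cB)V,\qquad\|F_1(\eta)\|_{L^2}\le C\eps\|V(\eta)\|_{H^1}.
\end{equation}

\emph{(Step 2)} If $\ell=1$, then $\der_\eta V\in L^2(\N)$ by the equation, so $V(\eta)$ converges in $L^2$ as $\eta\to0$. By density and \eqref{energy}, this also holds for $\ell=0$. Applying it to $\der_tV$, we get convergence in $H^1$ when $\ell=1$. Thus $V\in\cE^\ell$, and \eqref{energy} holds also for $\eta_0=0$.

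For $F=0$, the map $V(1)\mapsto V(0)$ is therefore bounded and bounded below on $H^\ell$. To see that it is onto, let $V^0\in H^1$, and let $V^{(n)}$ be the solution with $V^{(n)}(1/n)=V^0$. By \eqref{energy} and the equation, $V^{(n)}(1)$ is bounded in $H^1$, and $\|V^{(n)}(0)-V^0\|_{L^2}\le Cn^{-1}\|V^0\|_{H^1}$. So a weak limit point of $V^{(n)}(1)$ is mapped to $V^0$. On $L^2$ the range is then closed and dense. Hence $\cP$ is an isomorphism of $H^\ell$ with $\|\cP\|+\|\cP^{-1}\|\le C$. For general $F$, we solve with $V(1)=0$ and add a homogeneous solution.

\emph{(Step 3)} Let $F=0$. The unweighted energy identity for the $j$-th equation of \eqref{diag} gives
\[
\Big|\|Y_j(1)\|^2_{L^2}-\|Y_j(\eta_0)\|_{L^2}^2\Big|\le C\eps\iint_\N(1+\mathfrak m)|V|^2 .
\]
When $\ell=1$, the same holds for $Q\der_tV$, with the additional term $C\iint|F_1||\der_tV|$. We use $|Q-\bar Q|\le C\eps$, \eqref{energy} and \eqref{F1}, and let $\eta_0\to0$. This gives
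\[
\Big|\|z_j(1)\|^2_{H^\ell}-\|z_j(0)\|_{H^\ell}^2\Big|\le C\eps\|z(0)\|^2_{H^\ell},\qquad j=1,2 .
\]
Taking one component of $z(0)$ equal to zero, we obtain the bound for $\cP_{12}$ and $\cP_{21}$, and $\big|\|\cP_{jj}f\|-\|f\|\big|\le C\eps\|f\|$. Finally, the diagonal part of $\cP$ is invertible, since it is within $C\sqrt\eps$ of $\cP$ and $\|\cP^{-1}\|\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

In Steps 1 and 2 we assume that $\nu=0$, and that $\cA=\bar\cA$ and $\cB=0$ on each subsonic side.

\emph{(Step 1)} Suppose that (N1) holds. By Lemma \ref{lem-ell} and \eqref{L3}, the problem is equivalent to the following system for $V^0=V^+(0)$:
\begin{equation}\label{sys}
\sC^+\hat V_1^0-\kappa^+\sS^+\hat V_2^0=\hat\psi^+,\qquad
\sC^-\hat V_1^0+\kappa^-\sS^-\hat V_2^0=-\hat\psi^- .
\end{equation}
Its determinant is $\Delta=\kappa^+\sS^+\sC^-+\kappa^-\sS^-\sC^+$. Since $\operatorname{Im}(\sS\overline{\sC})=-T$,
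\[
\operatorname{Im}\big(\Delta\,\overline{\sC^+\sC^-}\big)=-\kappa^+T^+|\sC^-|^2-\kappa^-T^-|\sC^+|^2 .
\]
Both $T^\pm$ have the sign of $\xi$, and $|\sC|\ge|T|$. So $\Delta\ne0$ for $\xi\neq0$, and also in the limits $\xi\to\pm\infty$. Moreover $\Delta(0)$ is a nonzero multiple of $\cD$. Hence $\inf_\R|\Delta|>0$, and \eqref{sys} has a unique solution in $H^\ell$, with the required bound.

\emph{(Step 2)} Suppose that (N2) holds. The lower side contributes the second equation in \eqref{sys}. In the variables \eqref{riem} of the upper side, it reads
\begin{equation}\label{refl}
\hat z_1(0)=\cR\,\hat z_2(0)-\frac{2\kappa^+\hat\psi^-}{\kappa^+\sC^-+\kappa^-\sS^-},\qquad
\cR(\xi)=\frac{\kappa^+\sC^--\kappa^-\sS^-}{\kappa^+\sC^-+\kappa^-\sS^-}.
\end{equation}
Condition \eqref{L2} on the reflected shock says that $z_2(1)-Lz_1(1)$ is a fixed nonzero multiple of $g^+$, where
\[
L=\frac{\kappa^+d_2^+-d_1^+}{\kappa^+d_2^++d_1^+}\in(-1,1).
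\]
We have
\[
(\kappa^+d_2^+\pm d_1^+)(\kappa^+d_2^-\pm d_1^-)=\cD'\pm\kappa^+\cD,\qquad
\cR(0)=\frac{\kappa^+d_2^--d_1^-}{\kappa^+d_2^-+d_1^-}.
\]
So $\cD\cD'>0$ implies that the denominator of $\cR(0)$ is not zero and that $|L\cR(0)|<1$. Next, a direct computation gives
\[
|\kappa^+\sC^-\pm\kappa^-\sS^-|^2=\big(1-(T^-)^2\big)(\kappa^+\cos\phi^-\pm\kappa^-\sin\phi^-)^2+(T^-)^2\big((\kappa^+)^2+(\kappa^-)^2\big).
\]
Hence the denominator in \eqref{refl} is bounded away from zero, and $|\cR(\xi)|\le\max(1,|\cR(0)|)$. Therefore
\begin{equation}\label{gain}
|L|\sup_\xi|\cR(\xi)|<1 .
\end{equation}
By Lemma \ref{lem-hyp} and \eqref{refl}, the problem reduces to one equation for $f=z_2(0)\in H^\ell$:
\[
(\cP_{22}-L\cP_{11}\cR+\cP_{21}\cR-L\cP_{12})f=\tilde g .
\]
Here $\cR$ acts as a Fourier multiplier, and $\tilde g\in H^\ell$ is a bounded linear function of $(F^\pm,g^\pm)$. For small $\eps$, \eqref{blocks} and \eqref{gain} show that the operator on the left is $\cP_{22}(I-\mathcal T)$, with $\|\mathcal T\|$ bounded by a fixed number less than one. So it is invertible, with a uniform bound.

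\emph{(Step 3)} On a subsonic side, the operator $V\mapsto(\cA-\bar\cA)\der_tV+\cB V$ has norm at most $C\eps$ from $\cE^\ell$ to $\cF^\ell$, because $|\ell-\frac12|\le1$. A Neumann series now proves the proposition for $\nu=0$ and all $2\eps_1$-admissible coefficients, if $\eps_1$ is small.

For $\nu\ne0$, the function $(\cosh t)^\nu V$ solves a problem of the same form, with $\cB$ replaced by $\cB-\nu(\tanh t)\cA$. The new pair is $(\eps_1+C|\nu|)$-admissible. It suffices to choose $\beta_1$ with $C\beta_1\le\eps_1$. \hfill$\Box$

\smallskip
By uniqueness, real data give real solutions.

\subsection{Proof of Theorem \ref{thm3}}

Fix $\beta=\min(\beta_1,\beta_0/2)$. For $K\ge1$ to be chosen, with $K\sigma$ small, let
\[
\mathcal K=\{\Xi:\|\Xi-\bar\Xi\|_*\le K\sigma\}.
\]
We give $\mathcal K$ the metric
\[
\mathsf d(\Xi,\tilde\Xi)=\sum_\pm\Big(\sup_\eta\|(W-\tilde W)(\eta)\|_{L^2_{-\beta}}+\|(J-\tilde J,\alpha-\tilde\alpha)\|_{L^2_{-\beta}}\Big).
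\]
It is complete, because the bounds defining $\mathcal K$ pass to weak limits. Below, $C$ does not depend on $K$ or $\sigma$.

\emph{(Step 1)} For $\Xi\in\mathcal K$ define, on each side,
\begin{align*}
\cA_\Xi(t,\eta)&=\cA\big(\eta,W(t,\eta),J(t+\log\eta)\big),\\
G_\Xi=(G_\Xi^W,G_\Xi^J)&=\Psi(\alpha,U_{in}(\bm x))-(\bar W,\bar J)-(\alpha-\bar\alpha)(\bm d,\bm d_J),
\end{align*}
with $\bm x(t)$ as in \eqref{P2b}. The norm of $\cM$ is invariant under translation, so the chain rule gives
\[
\|\cA_\Xi-\bar\cA\|_\cM+\|\der_t\cA_\Xi\|_\cM\le CK\sigma\quad\text{for every }\eta\in(0,1].
\]
Also $|\der_\eta(\cA_\Xi-\bar\cA)|\le CK\sigma+C\eta^{-1}|J'(t+\log\eta)|$. By \eqref{decay}, the pairs $(\cA_\Xi,0)$ and $(\cA_\Xi,\der_t\cA_\Xi)$ are $CK\sigma$-admissible, with $h$ a constant multiple of $(\cosh t)^{-\beta}$.

Since $|e^{-t}\bm x(t)-\bar{\bm k}|\le CK\sigma$, the point $\bm x(t)$ lies in $\Sigma$ and $|\bm x|$ is comparable to $e^t$. Moreover $|\bm x'|+|\bm x''|\le Ce^t$. By \eqref{in}, the first two derivatives of $U_{in}(\bm x(t))$ are bounded by $C\sigma\min(e^t,e^{-\beta_0t})$. Since $\beta<\beta_0$, we get $\|U_{in}(\bm x)-\bar U_{in}\|_\cX\le C\sigma$. The function $G_\Xi$ is a smooth function of $(\alpha,U_{in})$ which vanishes at $(\bar\alpha,\bar U_{in})$ together with its derivative in $\alpha$. Hence
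\begin{equation}\label{G}
\|G_\Xi\|_\cX\le C(\sigma+K^2\sigma^2).
\end{equation}

\emph{(Step 2)} Let $V$ solve \eqref{L1}--\eqref{L3} with coefficients $(\cA_\Xi,0)$, $F=0$ and $g=\cL G^W_\Xi$. Since $\cX\subset H^1_{-\beta}$, Proposition \ref{prop} gives a unique such $V\in\cE^1_{-\beta}$. Define $\Xi^\sharp=(W^\sharp,J^\sharp,\alpha^\sharp)$ by $W^\sharp=\bar W+V$ and
\begin{equation}\label{update}
\big(V(1),\,J^\sharp-\bar J\big)=(\alpha^\sharp-\bar\alpha)(\bm d,\bm d_J)+G_\Xi .
\end{equation}
This determines $\alpha^\sharp$, because $V(1)-G^W_\Xi$ lies in the kernel of $\cL$. It then determines $J^\sharp$.

The derivative $\der_tV\in\cE^0_{-\beta}$ solves \eqref{L1}--\eqref{L3} with coefficients $(\cA_\Xi,\der_t\cA_\Xi)$, $F=0$ and boundary data $g'\in H^1_\beta$. By Proposition \ref{prop}, this problem has a solution in $\cE^1_\beta\subset\cE^0_{-\beta}$, and only one solution in $\cE^0_{-\beta}$. Hence $\der_tV\in\cE^1_\beta$, and by \eqref{G}
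\[
\|V\|_{\cE^1_{-\beta}}+\|\der_tV\|_{\cE^1_\beta}\le C(\sigma+K^2\sigma^2).
\]
We have $\|f\|_{L^\infty}\le C(\|f\|_{L^2_{-\beta}}+\|f'\|_{L^2_\beta})$ and $\der_\eta V=-\cA_\Xi\der_tV$. Together with \eqref{update}, this gives
\[
\|\Xi^\sharp-\bar\Xi\|_*\le C_*(\sigma+K^2\sigma^2)
\]
with a constant $C_*\ge1$. Choose $K=2C_*$. For small $\sigma\le K^{-2}$, the map $\Xi\mapsto\Xi^\sharp$ sends $\mathcal K$ into itself.

\emph{(Step 3)} Suppose only that $\|\Xi-\bar\Xi\|_0$, $\|\tilde\Xi-\bar\Xi\|_0$ and $\sigma$ are at most a small number $\eps$. Translation by $t'$ has norm at most $e^{\beta|t'|}$ on $L^2_{-\beta}$. Therefore
\begin{equation}\label{dA}
\|(\cA_\Xi-\cA_{\tilde\Xi})(\eta)\|_{L^2_{-\beta}}\le C\eta^{-\beta}\,\mathsf d(\Xi,\tilde\Xi),
\end{equation}
and $\eta^{-\beta}\in L^2(0,1)$. For the same reason, the function
\[
e^{-t}(\bm x-\tilde{\bm x})(t)=\int_0^\infty e^{-t'}(\bm k-\tilde{\bm k})(t-t')\,dt'
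\]
has norm at most $C\mathsf d(\Xi,\tilde\Xi)$ in $L^2_{-\beta}$. On the segment from $\bm x(t)$ to $\tilde{\bm x}(t)$ we have $|DU_{in}|\le C\sigma e^{-t}$. So
\begin{equation}\label{dG}
\|G_\Xi-G_{\tilde\Xi}\|_{L^2_{-\beta}}\le C\eps\,\mathsf d(\Xi,\tilde\Xi).
\end{equation}

Now let $\Xi,\tilde\Xi\in\mathcal K$. The difference $\tilde W^\sharp-W^\sharp$ solves \eqref{L1}--\eqref{L3} with coefficients $(\cA_\Xi,0)$ and
\begin{equation}\label{diff}
F=(\cA_\Xi-\cA_{\tilde\Xi})\der_t\tilde W^\sharp,\qquad g=\cL(G^W_{\tilde\Xi}-G^W_\Xi).
\end{equation}
We apply Proposition \ref{prop} with $\ell=0$ and $\nu=-\beta$, and use $|\der_t\tilde W^\sharp|\le CK\sigma$, \eqref{dA}, \eqref{dG} and \eqref{update}. This gives $\mathsf d(\Xi^\sharp,\tilde\Xi^\sharp)\le CK\sigma\,\mathsf d(\Xi,\tilde\Xi)$. So for small $\sigma$ there is a fixed point $\Xi\in\mathcal K$. For it, \eqref{update} is \eqref{P2b}, and \eqref{P2a} and \eqref{trans} hold. Since $\der_tW\in C([0,1];H^1_\beta)$, the equation shows that $W\in C^1(\N)$. Thus $\Xi$ solves Problem \ref{prob2}.

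\emph{(Step 4)} Let $\tilde\Xi$ be any solution of Problem \ref{prob2} with $\|\tilde\Xi-\bar\Xi\|_0\le\eps_*$. Then $\tilde W-W$ is bounded and Lipschitz, so it belongs to $\cE^0_{-\beta}$, and $\mathsf d(\Xi,\tilde\Xi)$ is finite. This difference solves the linear problem with the admissible coefficients $(\cA_\Xi,0)$ and the data \eqref{diff}, with $\tilde W$ in place of $\tilde W^\sharp$. As in Step 3,
\[
\mathsf d(\Xi,\tilde\Xi)\le C(\eps_*+K\sigma)\,\mathsf d(\Xi,\tilde\Xi).
\]
Hence $\tilde\Xi=\Xi$ if $\eps_*$ and $\sigma_1$ are small. \hfill$\Box$

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec4}

\subsection{Inequalities for a shock polar}

Fix a supersonic upstream state, marked by $j$, and set
\[
P_j=p_j+\rho_jq_j^2,\qquad p_j^*=(1-\mu)P_j-p_j .
\]
From \eqref{RH},
\begin{equation}\label{ids}
\begin{aligned}
p-p_j&=(1-\mu)\rho_j(a^2-c_j^2),&\quad p+\mu p_j&=(1-\mu)\rho_ja^2,\\
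p_j^*-p&=(1-\mu)\rho_j\tau^2,&P_j-p&=\rho_j(\tau^2+ab).
\end{aligned}
\end{equation}
So, up to the sign of $\tau$, the shocks from this state are parametrized by $p\in(p_j,p_j^*]$. Let $\delta_j(p)\in[0,\frac\pi2)$ be the angle between the upstream and downstream velocities. Then
\begin{equation}\label{tan}
\sin\delta_j=\frac{(a-b)|\tau|}{q_jq},\qquad
\tan\delta_j=\frac{(a-b)|\tau|}{\tau^2+ab}=\frac{p-p_j}{P_j-p}\sqrt{\frac{p_j^*-p}{p+\mu p_j}} .
\end{equation}
For $p<p_j^*$, \eqref{d} and \eqref{tan} give
\begin{align}
\delta_j'(p)&=\sgn(\tau)\frac{d_1}{d_2}
=\frac{\tau^2(s+1)-ab(s-1)}{2\rho_ja|\tau|sq^2}=\frac{s(q^2-c^2)+\tau^2}{2\rho_ja|\tau|sq^2},\label{der1}\\
\delta_j'(p)&=\sin\delta_j\cos\delta_j\Big(\frac1{p-p_j}+\frac1{P_j-p}-\frac1{2(p_j^*-p)}-\frac1{2(p+\mu p_j)}\Big).\label{der2}
\end{align}
Part (a) of the next lemma is classical.

\begin{lemma}\label{lem-polar}
Let $p_j<p<p_j^*$.
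\begin{itemize}
\item[(a)] There is $p_j^d\in(p_j,p_j^*)$ such that $\delta_j'(p)$ has the sign of $p_j^d-p$. If $p\ge p_j^d$, the downstream state is subsonic.
\item[(b)] If $p>p_j^d$, then $\displaystyle-\delta_j'(p)\ge2\,\frac{\delta_j(p_j^d)-\delta_j(p)}{p-p_j^d}$.
\item[(c)] If the downstream state is supersonic, then $\displaystyle\frac{\kappa^2}{\delta_j'(p)}<\frac{2\delta_j(p)}{p-p_j}$.
\item[(d)] If $\displaystyle\delta_j'(p)>\frac{2\delta_j(p)}{p-p_j}$, then $\displaystyle\sin\delta_j(p)>\frac{p-p_j}{\rho_jq_j^2}>\frac23$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose units with $\rho_j=c_j=1$. Then $a^2=s$, $\tau^2=q_j^2-s$, $ab=\mu s+1-\mu$, and $p$ is an increasing affine function of $s\in(1,q_j^2)$.

(a) By \eqref{der1},
\[
-\delta_j'=\frac{f(s)}{2s^{3/2}|\tau|q^2},\qquad f(s)=(\mu s+1-\mu)(s-1)-(q_j^2-s)(s+1).
\]
The quadratic $f$ is negative at $0$ and $1$ and positive at $q_j^2$, and $f(-2)=q_j^2-1+9\mu>0$. So $f(s)=(1+\mu)(s-s_d)(s+s_*)$ with $1<s_d<q_j^2$ and $0<s_*<2$. This defines $p_j^d$. The last expression in \eqref{der1} shows that $\delta_j'\le0$ forces $q<c$.

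(b) It suffices to show that $-\delta_j'(p)/(p-p_j^d)$ increases for $p>p_j^d$, since integration from $p_j^d$ to $p$ then gives the claim. We have
\[
\frac{d(q^2)}{ds}=-1+2\mu\frac ba-\frac{b^2}{a^2}<0 .
\]
So it suffices that $(s+s_*)/(s^{3/2}|\tau|)$ increases for $s>s_d$, that is,
\begin{equation}\label{need}
\frac s{2\tau^2}-\frac12\ge\frac{s_*}{s+s_*}.
\end{equation}
From $f(s)>0$ we get $\frac s{2\tau^2}>\frac{s(s+1)}{2ab(s-1)}$. If $\mu\ge\frac12$, then $f(-1)=4\mu-2\ge0$, so $s_*\le1$. Since $ab\le s$, the left side of \eqref{need} then exceeds $\frac1{s-1}>\frac{s_*}{s+s_*}$. If $\mu<\frac12$, then $2ab\le s+1$, and the left side exceeds $\frac{s+1}{2(s-1)}>\frac2{s+2}>\frac{s_*}{s+s_*}$.

(c) By \eqref{der1}, $\delta_j'>(q^2-c^2)/(2a|\tau|q^2)>0$. We use $\rho=a/b$, then $c^2>ab$ from \eqref{RH2}, and then $bq_j\le aq$. This gives
\[
\frac{\kappa^2}{\delta_j'}<\frac{2b^2|\tau|}{ac^2q^2}<\frac{2b|\tau|}{a^2q^2}\le\frac{2|\tau|}{aq_jq}=\frac{2\sin\delta_j}{p-p_j}.
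\]

(d) Since $\sin\delta_j\cos\delta_j\le\delta_j$, the hypothesis and \eqref{der2} imply
\[
\frac{p-p_j}{P_j-p}-\frac{p-p_j}{2(p_j^*-p)}>1 .
\]
As $p_j^*<P_j$, it follows that $p-p_j>2(P_j-p)$, that is, $p-p_j>\frac23q_j^2$. It also follows that $P_j-p<2(p_j^*-p)$, so $ab<\tau^2$ by \eqref{ids}. Hence $\tau^2q_j^2-a^2q^2=\tau^4-a^2b^2>0$, and
\[
\sin\delta_j=\frac{p-p_j}{q_j^2}\cdot\frac{|\tau|q_j}{aq}>\frac{p-p_j}{q_j^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $\delta_0$ and $\delta_1$ be the functions belonging to $\bar U_0$ and $\bar U_1$, and write $p=\bar p$. We have $p_0<p_1<p\le\min(p_0^*,p_1^*)$. The state $\bar U_1$ lies ahead of a shock, so it is supersonic, and $p_1<p_0^d$ by Lemma \ref{lem-polar}(a).

The gas crosses $\bar\Gamma^I$ and $\bar\Gamma^+$ clockwise around $O$, and $\bar\Gamma^-$ counterclockwise. Its velocity therefore turns by the angles $-\delta_0(p_1)$, $\delta_1(p)$ and $-\sgn(\tau^-)\delta_0(p)$, respectively. The two downstream velocities have the same direction, so
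\begin{equation}\label{angles}
\delta_0(p_1)=\delta_1(p)+\sgn(\tau^-)\,\delta_0(p),\qquad \delta_0(p_1)>0 .
\end{equation}

\emph{(Step 1: one shock is normal.)} If $\tau^+=0$, then $\bar U^+$ is subsonic, and \eqref{angles} gives $\tau^->0$ and $\delta_0(p)=\delta_0(p_1)$. So $p>p_0^d$, the state $\bar U^-$ is subsonic, and $\cD=d_1^+d_2^-\neq0$.

If $\tau^-=0$, then $\bar U^-$ is subsonic, $\tau^+>0$, and $\cD=d_1^-d_2^+\ne0$. If in addition $\bar U^+$ is supersonic, then $\cD\cD'=(d_1^-)^2d_1^+d_2^+>0$.

From now on $\tau^+>0$ and $\tau^-\ne0$. The slopes $m^\pm=d_1^\pm/d_2^\pm$ are $m^+=\delta_1'(p)$ and $m^-=\sgn(\tau^-)\delta_0'(p)$, and
\begin{equation}\label{DD}
\cD=d_2^+d_2^-(m^++m^-),\qquad\cD'=d_2^+d_2^-\big(m^+m^-+(\kappa^+)^2\big).
\end{equation}

\emph{(Step 2: direct configurations.)} Let $\tau^->0$. By \eqref{angles}, $\delta_0(p)<\delta_0(p_1)$. So $p>p_0^d>p_1$, and $\bar U^-$ is subsonic. By Lemma \ref{lem-polar}(b) and \eqref{angles},
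\begin{equation}\label{key}
-m^->2\,\frac{\delta_0(p_1)-\delta_0(p)}{p-p_1}=\frac{2\delta_1(p)}{p-p_1}.
\end{equation}
Next we apply \eqref{ids} and \eqref{tan} to the incident shock, whose normal velocities we call $a^I,b^I$. This gives
\[
\frac{p-p_1}{\rho_1q_1^2}\le\frac{p_0^*-p_1}{\rho_1(\tau^I)^2}<\frac{\rho_0}{\rho_1},\qquad
\sin\delta_1(p)\le\sin\delta_0(p_1)\le1-\frac{b^I}{a^I}=1-\frac{\rho_0}{\rho_1}.
\]
The two left sides cannot both exceed $\frac23$. By Lemma \ref{lem-polar}(d), $m^+\le2\delta_1(p)/(p-p_1)$. With \eqref{key}, this gives $m^++m^-<0$.

If $\bar U^+$ is supersonic, then $m^+>0$, and Lemma \ref{lem-polar}(c) and \eqref{key} give $(\kappa^+)^2/m^+<-m^-$. So $m^+m^-+(\kappa^+)^2<0$ as well. By \eqref{DD}, the configuration is nondegenerate.

\emph{(Step 3: inverse configurations.)} Let $\tau^-<0$. We will show that
\begin{equation}\label{inv}
\delta_0'(p)<0\qquad\text{and}\qquad\delta_1'(p)>\delta_0'(p).
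\end{equation}
Then $\bar U^-$ is subsonic, $m^->0$ and $m^++m^->0$. If $\bar U^+$ is supersonic, then also $m^+>0$. So nondegeneracy follows from \eqref{DD}.

By \eqref{angles}, $\delta_1(p)>\delta_0(p)$. By \eqref{tan} and $p_1>p_0$, this implies
\begin{equation}\label{ratio}
\frac{p_1^*-p}{p_0^*-p}>\Big(\frac{P_1-p}{P_0-p}\Big)^2\Big(\frac{p-p_0}{p-p_1}\Big)^2 .
\end{equation}
Across the incident shock, $P_1-P_0=(\rho_1-\rho_0)(\tau^I)^2$ and $p_1-p_0=(\rho_1-\rho_0)a^Ib^I$. Choose units with $\rho_0=c_0=1$. Then $a^I>1$ and $a^Ib^I>1$, so
\[
\vartheta:=\frac{P_1-P_0}{p_1-p_0}\in(0,\,q_0^2-1),\qquad\frac{p_1^*-p_0^*}{p_1-p_0}=(1-\mu)\vartheta-1 .
\]
The right side of \eqref{ratio} exceeds $1+2\frac{P_1-P_0}{P_0-p}+2\frac{p_1-p_0}{p-p_0}$. Hence
\[
\frac{(1-\mu)\vartheta-1}{p_0^*-p}>\frac{2\vartheta}{P_0-p}+\frac2{p-p_0}.
\]
Let $a,b,\tau,s$ refer to the Mach stem. By \eqref{ids}, the last inequality is
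\begin{equation}\label{contra}
(1-\mu)\,\vartheta\,\frac{ab-\tau^2}{ab+\tau^2}>1+\frac{2\tau^2}{s-1}.
\end{equation}
If $\delta_0'(p)\ge0$, then $s(ab-\tau^2)\le ab+\tau^2$ by \eqref{der1}. The left side of \eqref{contra} is then at most
\[
\frac\vartheta s<\frac{\tau^2+s-1}{s}<1+\frac{\tau^2}s,
\]
which is a contradiction. This proves the first inequality in \eqref{inv}.

For the second, we use \eqref{tan} and \eqref{der2} to write $-2\delta_j'(p)=\Pi_j\Theta_j$, where
\begin{align*}
\Pi_j&=\frac{(p-p_j)\cos^2\delta_j(p)}{(P_j-p)\sqrt{(p_j^*-p)(p+\mu p_j)}},\\
\Theta_j&=1-2\,\frac{p_j^*-p}{P_j-p}-(p_j^*-p)\Big(\frac2{p-p_j}-\frac1{p+\mu p_j}\Big).
\end{align*}
We know that $p_1>p_0$, $P_1>P_0$ and $\delta_1(p)>\delta_0(p)$. By \eqref{ratio},
\[
p_1^*>p_0^*\qquad\text{and}\qquad\frac{p_1^*-p}{P_1-p}>\frac{p_0^*-p}{P_0-p}.
\]
The last bracket in $\Theta_j$ is positive and increases with $p_j$. Hence $0<\Pi_1<\Pi_0$ and $\Theta_1<\Theta_0$. Also $\Theta_0>0$, because $\delta_0'(p)<0$. Therefore $\Pi_1\Theta_1<\Pi_0\Theta_0$, which is the second inequality in \eqref{inv}. \hfill$\Box$

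\subsection{Proof of Theorem \ref{thm1}}

By Theorem \ref{thm2}, it suffices to treat a nondegenerate configuration. Let $\Xi$ be the solution given by Theorem \ref{thm3}. Lemma \ref{lem-equiv}(b) turns it into a solution of Problem \ref{prob1}. By \eqref{decay},
\begin{equation}\label{final}
|\der_tW(t,\eta)|+|J'(t)|+|\alpha'(t)|\le C\sigma e^{-\beta|t|}.
\end{equation}
Together with \eqref{comp} and $\|\Xi-\bar\Xi\|_*\le K\sigma$, this gives the estimates in (i). The curves are $C^2$ away from $O$, because $\bm k$ and $w(\cdot,0)$ are $C^1$.

As $t\to\pm\infty$, the functions $W$, $J$ and $\alpha$ have limits, and those of $W$ do not depend on $\eta$. We pass to the limit in \eqref{P2b} and \eqref{trans}. By the uniqueness in Lemma \ref{lem-flat}, the limits are the values belonging to $U_O^\pm$ as $t\to-\infty$, and to $U_\infty^\pm$ as $t\to+\infty$. By \eqref{final}, the differences from these limits are at most $C\sigma e^{\beta t}$ and $C\sigma e^{-\beta t}$, respectively. The state at a point is a smooth function of $W(t,\eta)$ and $E(\log Z)$, where $Z=\eta e^t\le e^t$. So (ii), (iii) and (iv) follow from \eqref{comp}.

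Finally, choose $\eps_0$ so that Lemma \ref{lem-equiv}(a) gives $\|\Xi-\bar\Xi\|_0\le\eps_*$ whenever $\mathfrak N\le\eps_0$. Then choose $\sigma_0\le\sigma_1$ small, with $C_0\sigma_0\le\eps_0$. Uniqueness follows from Theorem \ref{thm3} and Lemma \ref{lem-equiv}(a). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{Bae} M. Bae, \emph{Stability of contact discontinuity for steady Euler system in infinite duct}, Z. Angew. Math. Phys. 64 (2013); arXiv:1103.4583.

\bibitem{BP} M. Bae and H. Park, \emph{Contact discontinuities for 2-D inviscid compressible flows in infinitely long nozzles}, SIAM J. Math. Anal. 51 (2019).

\bibitem{BD} G. Ben-Dor, \emph{Shock Wave Reflection Phenomena}, 2nd ed., Springer, Berlin, 2007.

\bibitem{CCF} G.-Q. Chen, J. Chen and M. Feldman, \emph{Stability and asymptotic behavior of transonic flows past wedges for the full Euler equations}, Interfaces Free Bound. 19 (2017); arXiv:1612.09538.

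\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang and W. Xiang, \emph{Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles}, Adv. Math. 346 (2019); arXiv:1712.08605.

\bibitem{CDY1} J. Chen, X. Deng and X. You, \emph{Steady Euler flows with contact discontinuities in infinitely long nozzles}, arXiv:2607.04804 (2026).

\bibitem{CDY2} J. Chen, X. Deng and X. You, \emph{Local stability of direct Mach configurations}, arXiv:2609.35365 (2026).

\bibitem{C1} S. Chen, \emph{Stability of a Mach configuration}, Comm. Pure Appl. Math. 59 (2006), 1--35.

\bibitem{C2} S. Chen, \emph{Mach configuration in pseudo-stationary compressible flow}, J. Amer. Math. Soc. 21 (2008), 63--100.

\bibitem{C3} S. Chen, \emph{E-H type Mach configuration and its stability}, Comm. Math. Phys. 315 (2012).

\bibitem{C4} S. Chen, \emph{Global existence and stability of a stationary Mach reflection}, Sci. China Math. 58 (2015).

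\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{Fa} B. Fang, \emph{Stability of transonic shocks for the full Euler system in supersonic flow past a wedge}, Math. Methods Appl. Sci. 29 (2006).

\bibitem{FLY} B. Fang, L. Liu and H. Yuan, \emph{Global uniqueness of steady transonic shocks in two-dimensional compressible Euler flows}, arXiv:1004.2002 (2010).

\bibitem{He} L. F. Henderson, \emph{On the confluence of three shock waves in a perfect gas}, Aeronaut. Quart. 15 (1964), 181--197.

\bibitem{HKWX} F. Huang, J. Kuang, D. Wang and W. Xiang, \emph{Stability of transonic contact discontinuity for two-dimensional steady compressible Euler flows in a finitely long nozzle}, Ann. PDE 7 (2021); arXiv:2012.10039.

\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

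\end{thebibliography}

\end{document}
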